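# Piercing lattice segments: the optimal ratio τ/ν is (1/2+o(1))r

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $r$-segment hypergraph is a family of sets of $r$ consecutive lattice points on distinct lines in the plane. Oliveros, O'Neill and Zerbib conjectured the Ryser-type inequality $\tau\le(r-1)\nu$ for these hypergraphs. We prove that $\tau\le(\frac12+o(1))r\nu$, which is asymptotically best possible and implies their conjecture for all large $r$. We also prove their exact conjecture for intersecting families, $\tau\le\lceil r/2\rceil$, for all $r\ge118$ and all odd primes $r$.

## 1. Introduction

An *$r$-segment hypergraph* is a finite hypergraph $H$ in which each edge consists of $r$ consecutive points of $\mathbb Z^2$ on a line, and distinct edges lie on distinct lines. Write $\tau(H)$ for the least number of points meeting all edges, and $\nu(H)$ for the largest number of disjoint edges. Trivially $\tau\le r\nu$. Oliveros, O'Neill and Zerbib [OOZ] made two conjectures.

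**Conjecture A.** If $r\ge3$, then $\tau\le(r-1)\nu$.

**Conjecture B.** If $r\ge5$ and $H$ is intersecting, then $\tau\le\lceil r/2\rceil$.

**Previous results.** The paper [OOZ] proves Conjecture A for $\nu=1$, the fractional relaxations $\tau\le(r-1)\nu^*$ and $\tau^*\le(r-1)\nu$, and Conjecture B for $r=5$. It constructs intersecting examples with $r$ edges and $\tau=\lceil r/2\rceil$. It also asks how many edges an intersecting example without a common point can have.

For intersecting families whose largest subfamily with no three concurrent edges has size exactly $r$, Vázquez-Ávila [V] states the bounds $|H|\le(3r+1)/2$ and $\tau\le2(r+1)/3$. For unrestricted $\nu$, we know of no earlier improvement on the trivial coefficient $r$.

**New results.** We determine the optimal coefficient asymptotically.

**Theorem 1.** For every $\varepsilon>0$ there is $r_0$ such that every $r$-segment hypergraph with $r\ge r_0$ satisfies
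$$\tau(H)\le(\tfrac12+\varepsilon)\,r\,\nu(H).$$

Disjoint copies of the example in [OOZ] show that $\frac12$ is optimal for every value of $\nu$.

**Theorem 2.** Let $H$ be an intersecting $r$-segment hypergraph, and let $p$ be the least prime with $p\ge r$.

1. Either all edges share a point, or $H$ has at most $p+1$ edges.
2. If $r\ge118$ or $r$ is an odd prime, then $\tau(H)\le\lceil r/2\rceil$.

Thus the answer to the question above is $(1+o(1))r$. We do not compute $r_0$, and we do not settle the remaining small cases of either conjecture.

Theorem 1 depends on the points being consecutive. Map the combinatorial lines of $[r]^n$ into $\mathbb Z^2$ by a generic linear map. Their images are $r$-term progressions on distinct lines, with $\nu\le r^{n-1}$. The density Hales–Jewett theorem [FK] gives $\tau=(1-o(1))r^n$ as $n\to\infty$. So for general progressions the coefficient $r$ is optimal.

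**Outline.** We prove Theorem 1 for bounded degree in §3. In §4 we introduce a nonlinear relaxation of the matching problem. A relaxed optimum of value $\Phi$ gives about $r\Phi/2$ points that cover all but a few edges (§5). It also gives a matching of size about $\Phi$ (§6). In §7 we arrange for this matching to coexist with a matching of the uncovered edges.

**Conventions.** We identify $H$ with its edge set, and $H-S$ consists of the edges disjoint from $S$. For edge weights $x$, put $|x|=\sum_e x_e$ and $x(v)=\sum_{e\ni v}x_e$. We write $t_+=\max(t,0)$.

Throughout, $p$ is the least prime with $p\ge r$, so $p=(1+o(1))r$. Two distinct edges share at most one point. Since the direction vector of an edge is primitive, *reduction modulo $p$ maps each edge injectively into a line of $\mathbb F_p^2$.*

Besides standard tools, we use the following results.

* **Szemerédi–Trotter [ST].** Given $n$ lines in $\mathbb R^2$ and $t\ge2$, the number of points on at least $t$ of them is $O(n^2/t^3+n/t)$.
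* **Kahn's form of the Frankl–Rödl–Pippenger theorem [K]; see also [KK].** For all $D$ and $\varepsilon>0$ there is $\eta>0$ with the following property. Give nonnegative weights to a family of subsets, each of size at most $D$, of a finite set. Suppose that the sets containing any one element have total weight at least $1$, and those containing any two given elements have total weight at most $\eta$. Then the ground set is covered by a subfamily whose size is at most $1+\varepsilon$ times the total weight.
* **[OOZ].** For $r\ge3$, every intersecting $r$-segment hypergraph has a vertex of degree one.
* **Rohrbach–Weis [RW].** If $r\ge118$, then $p\le14r/13$.

The last two are needed only for Theorem 2(2).

## 2. Intersecting families

**Proof of Theorem 2(1).** Suppose the edges have no common point. Their direction vectors generate a lattice of rank two. Each direction is primitive in this lattice, and all vertices lie in one coset of it. After an affine change of coordinates, we may therefore assume that the directions generate $\mathbb Z^2$. In particular, they are not all parallel modulo $p$.

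Suppose two edges $e,f$ are parallel modulo $p$, and let $o$ be their common point. Let $\mathcal C$ be the set of all edges with this direction modulo $p$. Since its members intersect, they all reduce into one line of $\mathbb F_p^2$.

An edge $g\notin\mathcal C$ exists, and any such $g$ has at most one point reducing into that line. So $g$ meets all members of $\mathcal C$ at the same point, which must be $o$. Hence every edge contains $o$, a contradiction. The edges therefore have distinct directions modulo $p$, and there are only $p+1$ directions. ∎

**Proof of Theorem 2(2).** We may assume $|H|\le p+1$. If $r$ is an odd prime, cover the edges in pairs.

Now let $r\ge118$. A *bundle* is a set of at least three concurrent edges. A *packing* is a family of bundles, no two sharing an edge. Its *saving* is $\sum(|B|-2)$, summed over its bundles $B$. If $n=|H|$, a packing of saving $s$ gives $\tau\le\lceil(n-s)/2\rceil$, by covering the other edges in pairs. So it suffices to show that every intersecting $r$-segment hypergraph with $n\le r+1+r/13$ edges has a packing of saving at least $n-r$.

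Take a counterexample with the fewest edges, and write $n=r+1+k$, where $0\le k\le r/13$. By minimality, the maximum saving is exactly $k$, and it remains $k$ when any one edge is deleted. If $k=0$, each edge meets the other $r$ edges at distinct points. Then no vertex has degree one, contrary to [OOZ]. So $k\ge1$.

Choose a packing of saving $k$ with as many bundles as possible. Any packing of saving $k$ has at most $k$ bundles and uses at most $3k$ edges. Thus the set $G$ of unused edges has $|G|\ge r+1-2k$. No three edges of $G$ are concurrent.

For a used edge $b$, a *pair of $b$* is a pair of edges of $G$ concurrent with $b$. The pairs of $b$ are disjoint, and they have the following properties.

* There are at most $3k$ pairs of $b$. Indeed, a packing of saving $k$ that avoids $b$ must use an edge of each pair, or it could be enlarged.
* An edge in a bundle of size at least four has no pairs. Otherwise we could split off a new bundle without changing the saving.
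* If $b,b'$ lie in the same bundle of size three, each pair of $b$ shares an edge with each pair of $b'$. Otherwise we could replace the bundle by two bundles. So if two edges of this bundle have pairs, then each of its edges has at most two.

The total number $P$ of pairs, summed over used edges, is therefore at most $k\max(6,3k)$.

Each $g\in G$ satisfies $\sum_{v\in g}(\deg v-2)_+\ge n-1-r=k$. Sum this over $g\in G$. Vertices on two edges of $G$ contribute $2P$. A vertex on one edge of $G$ and $j$ used edges contributes $(j-1)_+\le\binom j2$. Hence
$$k(r+1-2k)\le2k\max(6,3k)+\binom{3k}2 .$$
This gives $r\le16$ if $k=1$, and $r<12.5k$ if $k\ge2$. Both are impossible. ∎

## 3. Bounded degree

**Lemma 3.** Fix $D$ and $\varepsilon>0$. For large $r$, every $r$-segment hypergraph of maximum degree at most $D$ has $\tau\le(\frac12+\varepsilon)r\nu$.

**Proof.** For $r\ge D$, the intersection graph of the edges has clique number at most $p+1$, by Theorem 2(1). Let $Q$ be its adjacency matrix plus $p+2$ times the identity. We claim that
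$$x^{\mathsf T}Qx\ge 2|x|^2/\nu\qquad\text{for all }x\ge0. \tag{1}$$
The proof combines the Motzkin–Straus method [MS] with the Molloy–Reed argument for fractional colouring [MR]. We claim no novelty for (1), and recall a local version of it from recent work of Abiad, Kumar and Pragada.

Let $x$ minimize $x^{\mathsf T}Qx$ subject to $x\ge0$ and $|x|=1$, and let $\mu$ be the minimum. Let $\Gamma$ be the subgraph induced by the support of $x$. Then $(Qx)_e=\mu$ for $e\in\Gamma$. Let $I$ be a uniformly random maximum independent set of $\Gamma$, and put $z_e=\Pr(e\in I)$.

Fix $e\in\Gamma$, with closed neighbourhood $N[e]$ in $\Gamma$, and condition on $I\setminus N[e]$. Let $A$ consist of the members of $N[e]$ with no neighbour in $I\setminus N[e]$. Then $e\in A$, and $I\cap N[e]$ is a uniformly random maximum independent set of $A$. If $A$ is not a clique, this set contains at least two neighbours of $e$. If $A$ is a clique of size $a\le p+1$, the conditional mean of $(Q\mathbf 1_I)_e$ is $(p+2+a-1)/a\ge2$. So $(Qz)_e\ge2$ on $\Gamma$. Therefore $\mu\nu\ge\mu|z|=z^{\mathsf T}Qx\ge2$, which proves (1).

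Since two edges share at most one point, (1) implies
$$\frac{2|x|^2}{\nu}\le\frac{p+2}{r}\sum_v x(v)^2. \tag{2}$$

Take $\eta=\eta(D,\varepsilon)$ from Kahn's theorem. Let $\Theta$ be the minimum of $\sum_v g_v+\sum_e h_e$ subject to $0\le g_v\le\eta$, $h_e\ge0$ and $h_e+\sum_{v\in e}g_v\ge1$. Apply Kahn's theorem on the ground set $H$, to the sets $\{e:v\in e\}$ with weights $g_v$ and the singletons $\{e\}$ with weights $h_e$. This gives $\tau\le(1+\varepsilon)\Theta$.

By linear programming duality, $\Theta=|x|-\eta\sum_v(x(v)-1)_+$ for some $x\in[0,1]^H$. Since $\Theta\ge0$ and $x(v)\le D$,
$$\sum_vx(v)^2\le\sum_vx(v)+D\sum_v(x(v)-1)_+\le(r+D/\eta)|x|.$$
Now (2) gives $\Theta\le|x|\le(\frac12+o(1))r\nu$. ∎

## 4. A nonlinear relaxation

Fix $\lambda>0$, $\sigma\in[0,1]$ and vertex capacities $c_v\in(0,1]$. Put
$$\ell(y)=-\log(1-y)+\sigma\frac y{1-y}.$$
A *plan* consists of numbers $x_e\ge0$ and $y_{ev}\in(0,1)$, for $v\in e\in H$, such that
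$$\sum_{e\ni v}\frac{x_e}{y_{ev}}\le c_v\quad\text{for all }v,\qquad 
x_e\le\lambda\exp\Big(-\sum_{v\in e}\ell(y_{ev})\Big)\quad\text{for all }e. \tag{3}$$
Its *value* is $|x|$. Note that $x(v)\le c_v$, and that decreasing any $x_e$ preserves (3).

A plan is *standard* if $\sigma=0$ and all $c_v=1$. Let $\Phi_\lambda(H)$ be the maximum value of a standard plan.

**Lemma 4.** There are a plan of maximum value and numbers $\pi_v\ge0$ with $\sum_v c_v\pi_v\le|x|$, such that the following hold.

(a) If $x_e>0$, then the second inequality in (3) is an equality, and for all $v\in e$,
$$y_{ev}^2\ell'(y_{ev})=\pi_vT_e,\qquad\text{where } T_e=1+\sum_{u\in e}y_{eu}\ell'(y_{eu}).$$

(b) If $x_e=0$, then $\sum_{v\in e}\pi_v\ge1$.

**Proof.** For $a\in(0,\infty)^r$, let $X(a)$ be the unique solution $X\in(0,\min_v a_v)$ of
$$\log(X/\lambda)+\sum_v\ell(X/a_v)=0.$$
Put $X(a)=0$ if some $a_v=0$. Then $X$ is continuous, and it is smooth for positive $a$. With $y_v=X/a_v$, implicit differentiation gives
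$$\frac{\partial X}{\partial a_v}=\frac{y_v^2\ell'(y_v)}{1+\sum_uy_u\ell'(y_u)}>0.$$
Also $X(t,\dots,t)/t\to1$ as $t\to0$, because $r\ell(X/t)\ge\log(\lambda/t)$.

Substituting $a_{ev}=x_e/y_{ev}$, the problem becomes that of maximizing $\sum_eX(a_e)$ over the compact set given by $a\ge0$ and $\sum_{e\ni v}a_{ev}\le c_v$. Take a maximizer. Call $e$ *active* if $x_e=X(a_e)>0$, and set $a_e=0$ for the other edges.

If $v$ lies in an active edge, its capacity is fully used, and the derivative above has the same value $\pi_v$ for all active edges through $v$. For other vertices put $\pi_v=0$. This gives (a), and
$$\sum_vc_v\pi_v=\sum_{e\text{ active}}\sum_{v\in e}a_{ev}\pi_v=\sum_{e\text{ active}}x_e(1-1/T_e)\le|x|.$$
For an inactive edge $e$, transfer capacity $t$ to $e$ at each of its vertices. The objective changes by $t(1-\sum_{v\in e}\pi_v)+o(t)$. This gives (b). ∎

**Lemma 5.** If $(x^1,y^1),\dots,(x^k,y^k)$ are standard plans with the same $\lambda$, then $\bar x=\frac1k\sum_h x^h$ is the weight vector of such a plan.

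**Proof.** For $\bar x_e>0$, put $\theta_h=x_e^h/(k\bar x_e)$ and define $1/y_{ev}=\sum_h\theta_h/y^h_{ev}$. The capacity constraints hold by averaging. The inequalities between harmonic, arithmetic and geometric means give
$$1-y_{ev}\ge\sum_h\theta_h(1-y^h_{ev})\ge\prod_h(1-y^h_{ev})^{\theta_h}.$$
Hence $\lambda\prod_{v\in e}(1-y_{ev})\ge\prod_h(x^h_e)^{\theta_h}\ge\bar x_e$, where the last step is convexity of $t\log t$. ∎

## 5. From plans to covers

We use random thresholds, in the spirit of Lovász's bound $\tau\le\frac r2\tau^*$ for $r$-partite hypergraphs [L]. Here the thresholds come from random lines in $\mathbb F_p^2$.

**Proposition 6.** For $0<\varepsilon\le1/10$ there is $C=C(\varepsilon)$ such that the following holds for large $r$. For every $r$-segment hypergraph $H$ and every $\lambda>0$, there is a vertex set $S$ with
$$|S|\le(\tfrac12+3\varepsilon)\,r\,\Phi_\lambda(H),\qquad |H-S|\le C\,\Phi_\lambda(H)/\lambda .$$

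**Proof.** Assume $H\ne\emptyset$, and take the standard plan and the numbers $\pi_v$ from Lemma 4.

*Step 1: an inequality for each edge.* If $u_v>0$ and $\sum_{v\in e}u_v\le1$, then
$$\prod_{v\in e}(1-\pi_v/u_v)_+\le3x_e/\lambda. \tag{4}$$
We may assume that $u_v>\pi_v$ for all $v\in e$. Then $x_e>0$ by Lemma 4(b). Put $u_v^*=\pi_v/y_{ev}$. By Lemma 4(a), $\sum_{v\in e} u_v^*=1-1/T_e$, and the concave function $u\mapsto\log(1-\pi_v/u)$ has derivative $T_e$ at $u_v^*$. Therefore
$$\sum_{v\in e}\log(1-\pi_v/u_v)\le\sum_{v\in e}\log(1-y_{ev})+T_e\sum_{v\in e}(u_v-u_v^*)\le\log(x_e/\lambda)+1.$$
This proves (4).

*Step 2: thresholds.* Choose independent random lines $L_1,L_2,\dots$ in $\mathbb F_p^2$. Their directions cycle through all $p+1$ directions, and each line is uniform in its parallel class. Put $t_j=1-(1-1/p)^j$. For $z\in\mathbb F_p^2$, let $\theta(z)=t_j$, where $L_j$ is the first line containing $z$. Then $\Pr(\theta(z)\le t)\le t$ for all $t\ge0$.

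Fix a line $\Lambda$. Each $L_j$ meets $\Lambda$ in a uniformly random point, unless it is parallel to $\Lambda$, in which case it contains all or none of $\Lambda$. So the variables $\theta(z)$, $z\in\Lambda$, are exchangeable. Let $N_\Lambda(t)$ count those that are at most $t$. Let $\mathcal E_\Lambda$ be the event that
$$N_\Lambda(t)\ge(1-\varepsilon)pt-11\quad\text{for all }t\in[0,1].$$

We claim that $\mathcal E=\bigcap_\Lambda\mathcal E_\Lambda$ has probability $1-o(1)$. Put $j_0=\lceil p\log(2/\varepsilon)\rceil$. Since $t_{j+1}-t_j\le1/p$ and $t_{j_0}\ge1-\varepsilon/2$, it suffices to have
$$N_\Lambda(t_j)\ge(1-\varepsilon/2)pt_j-10\qquad(j\le j_0). \tag{5}$$
At most $\lceil j/p\rceil$ of the first $j$ lines are parallel to $\Lambda$. The others hit independent uniform points of $\Lambda$.

If $j\le p^{1/4}$, ten repetitions among these points have probability at most $(j^2/p)^{10}\le p^{-5}$. With fewer repetitions, $N_\Lambda(t_j)\ge j-10\ge pt_j-10$.

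If $p^{1/4}<j\le j_0$, the number of distinct points hit has mean at least $pt_j-O_\varepsilon(1)$, and $pt_j=\Omega_\varepsilon(j)$. By the bounded differences inequality, (5) fails with probability $\exp(-\Omega_\varepsilon(j))$. A union bound over $j$ and the $p^2+p$ lines proves the claim.

*Step 3: the cover.* Put
$$u_i=\frac{i+\varepsilon p}{(1-\varepsilon)p},\qquad U=\sum_{i=1}^pu_i\le(\tfrac12+2\varepsilon)r,\qquad S=\{v:\theta(v\bmod p)\le U\pi_v\}.$$
Then $\mathbb E|S|\le U|x|$.

Let an edge $e$ reduce into the line $\Lambda$. Label the image of each $v\in e$ by $U\pi_v$, and label the other points of $\Lambda$ by $0$. Let the labels be $q_1\le\dots\le q_p$. If $q_p\ge1$, then $S$ meets $e$, so assume $q_p<1$.

Condition on the multiset of thresholds on $\Lambda$, and reveal the thresholds of the points in decreasing order of label. By exchangeability, the conditional probability that $S\cap e=\emptyset$ is
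$$\prod_{i=1}^p\big(1-N_\Lambda(q_i)/i\big)_+ .$$
If $\mathcal E_\Lambda$ holds and this product is positive, then
$$1-\frac{q_i}{u_i}\ge\frac{i-N_\Lambda(q_i)+\varepsilon p-11}{i+\varepsilon p}\ge\Big(1-\frac{N_\Lambda(q_i)}i\Big)\Big(1-\frac{11}{\varepsilon p}\Big).$$
Multiply over $i$, and apply (4) with the numbers $u_i/U$. This gives
$$\Pr(\mathcal E\text{ holds and }S\cap e=\emptyset)=O_\varepsilon(x_e/\lambda).$$

By Markov's inequality, $|S|\le(1+\varepsilon)U|x|$ with probability at least $\varepsilon/2$. For large $C$ and $r$, we have $|H-S|>C|x|/\lambda$ with probability at most $\varepsilon/4$. So some outcome satisfies both required bounds. ∎

## 6. From plans to matchings

Real geometry enters through the following estimate.

**Lemma 7.** Let $g$ be an edge and $0<\rho\le1/4$. Give the other edges meeting $g$ weights in $[0,\rho/r]$, of total at most $W$. Let $d_v$ be the weight of those containing $v$. Then
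$$\sum_{v\notin g}d_v^2=O\big(\sqrt\rho\,(W+W^2)\big).$$

**Proof.** First take any $n$ of these edges, and let $n_v$ of them contain $v$. Then $\sum_v n_v=rn$. Also $n_v\le r$ for $v\notin g$, because the edges through $v$ meet $g$ at distinct points. Let $t\ge2$. Vertices with $n_v<t$ contribute at most $trn$ to $\sum_{v\notin g} n_v^2$. By Szemerédi–Trotter, summed over dyadic ranges between $t$ and $r$, the others contribute $O(n^2/t+rn)$.

Now select each edge independently, with probability $r/\rho$ times its weight. We have $(rd_v/\rho)^2\le\mathbb En_v^2$, $\mathbb En\le rW/\rho$ and $\mathbb En^2\le(\mathbb En)^2+\mathbb En$. Hence $\sum_{v\notin g}d_v^2=O(t\rho W+W^2/t)$. Take $t=\rho^{-1/2}$. ∎

The next lemma is a nibble theorem whose constants do not depend on $r$. Its first class of edges may have large weights.

**Lemma 8.** For each $\gamma\in(0,1/2)$ there is $\delta>0$ such that the following holds for all $r$. Partition an $r$-segment hypergraph into classes $E_0,\dots,E_J$, where $E_0$ is a matching. Let $s_1,\dots,s_J\ge1$ satisfy $\sum_j1/s_j\le1/\gamma$. Let $x\ge0$ be edge weights, and put
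$$Y_{vj}=\sum\{x_e: v\in e\in E_0\cup\dots\cup E_j\}.$$
Suppose that $Y_{vJ}\le1-\gamma$ for all $v$, and that for all $j\ge1$ and $e\in E_j$,
$$\sum_{v\in e}Y_{vj}\le\frac{s_j^2}\gamma,\qquad x_e\le\frac\delta r\exp(-\gamma s_j)\prod_{v\in e}(1-Y_{vj}). \tag{6}$$
Then $\nu\ge(1-\gamma)|x|$.

**Proof.** We process the edges one at a time, in increasing order of class. We use history-dependent probabilities, as in the online matching algorithm of Blikstad, Svensson, Vintan and Wajc [BSVW]. A quadratic penalty will replace concentration estimates.

*State and potential.* Add an empty class $E_{J+1}$ with $s_{J+1}=1$. Write $s(e)=s_j$ for $e\in E_j$, $j\ge1$.

Each unprocessed edge has a weight $w_e$, initially $x_e$, and is *live* if $w_e>0$. Each processed edge $g$ has a recorded weight $\alpha_g$. Each vertex is initially *free*, and carries numbers $R_v$ and $F_v$, initially $1$ and $0$. The indices $1,\dots,J+1$ are initially *open*. Define
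$$Z_{vj}=F_v+R_v\sum\{w_e: e\ni v\text{ unprocessed, of class at most }j\},$$
$$\Xi=\sum_{j\text{ open}}\frac2{\gamma^2s_j}\sum_{v\text{ free}}\frac{(Z_{vj}-Y_{vj})_+^2}{R_v},\qquad
\mathcal P=\sum_{g\text{ processed}}\alpha_g+\sum_{e\text{ unprocessed}}w_e-\Xi .$$
Initially $Z_{vj}=Y_{vj}$, so $\mathcal P=|x|$.

*The process.* Put $B=8/\gamma^3$. The turn of an edge $g$ runs as follows.

1. **Prune.** Close all indices smaller than the class of $g$. Replace $w$ by a vector $w'$ that maximizes $\mathcal P$ subject to $0\le w'\le w$. Then record $\alpha_g=w_g$. Let $N_g$ be the set of other unprocessed edges meeting $g$. It contains no edge of $E_0$. Put $\operatorname{load}(g)=\sum_{e\in N_g}w_e/s(e)^2$.
2. **Record.** Mark $g$ as processed, and add $R_v\alpha_g$ to $F_v$ for each $v\in g$. If $\operatorname{load}(g)>B$, then $g$ is *skipped* and its turn ends.
3. **Offer.** Otherwise $g$ is *offered*. With probability $\alpha_g$, accept $g$, make its vertices non-free, and set $w_e=0$ for $e\in N_g$. With the remaining probability, divide $w_e$ by $1-\alpha_g$ for $e\in N_g$, and multiply $R_v$ by $1-\alpha_g$ for $v\in g$.

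We check below that $\alpha_g<1$. Live edges contain only free vertices, so the accepted edges form a matching. The process maintains
$$0<R_v\le1,\qquad R_v\ge1-F_v,\qquad w_e\prod_{v\in e}R_v\le x_e. \tag{7}$$

*Consequences of pruning.* Pruning does not decrease $\mathcal P$. Just after it, $\partial\mathcal P/\partial w_e\ge0$ for every live edge $e$. So for every $j\ge1$ that is at least the class of $e$,
$$\sum_{v\in e}(Z_{vj}-Y_{vj})_+\le\gamma^2s_j/4. \tag{8}$$
Taking $j=J+1$, we get $R_v(1-w_e)\ge1-Z_{v,J+1}\ge\gamma/2$ for $v\in e$. Thus
$$R_v\ge\gamma/2\quad(v\in e),\qquad 1-w_e\ge\gamma/2. \tag{9}$$
In particular $\alpha_g\le1-\gamma/2$.

Now let $e\in E_j$ be live, with $j\ge1$. Since $R_v\ge1-Z_{vj}$, (9) gives
$$(1-Y_{vj})/R_v\le1+\tfrac2\gamma(Z_{vj}-Y_{vj})_+\qquad(v\in e).$$
Multiplying over $v\in e$ and using (6), (7) and (8), we obtain
$$w_e\le\frac\delta r\exp(-\gamma s_j/2). \tag{10}$$

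*Little weight is skipped.* Fix $e\in E_j$ with $j\ge1$. Consider the turns $g$ for which $e\in N_g$ and $e$ is live after pruning. Just after pruning in the last such turn, the definitions of $F_v$ and $Z_{vj}$, together with (9), (8) and (6), show that the sum of $\alpha_g$ over these turns is at most
$$\frac2\gamma\sum_{v\in e}Z_{vj}\le\frac{4s_j^2}{\gamma^2}.$$

The successive values of $w_e$ after pruning form a nonnegative supermartingale that starts at most at $x_e$. We use the following fact. If $X_1,X_2,\dots$ is a nonnegative supermartingale, and $a_t\ge0$ is adapted with $\sum_t a_t\le b$, then $\mathbb E\sum_t a_tX_t\le b\,\mathbb EX_1$. This holds because $\sum_{i<t}a_iX_i+(b-\sum_{i<t}a_i)X_t$ is a supermartingale.

Apply this fact to each $e$, divide by $s(e)^2$, and sum. We get $\mathbb E\sum_g\alpha_g\operatorname{load}(g)\le4|x|/\gamma^2$. Hence
$$\mathbb E\sum_{g\text{ skipped}}\alpha_g\le\gamma|x|/2. \tag{11}$$

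*Change in the potential.* Step 2 changes no $Z_{vj}$ with $j$ open, so it leaves $\mathcal P$ unchanged. In Step 3, each $w_e$ is unchanged in expectation. It remains to examine $\Xi$.

If $v\in g$, rejection leaves $Z_{vj}$ unchanged and divides the terms of $v$ in $\Xi$ by $1-\alpha_g$. Acceptance removes these terms. So their expectation is unchanged.

If $v\notin g$, let $d_v$ be the weight of the edges of $N_g$ through $v$. Then $Z_{vj}$ changes by a random amount with mean zero and variance at most $R_v^2d_v^2\,\alpha_g/(1-\alpha_g)$. Since $(a+h)_+^2\le a_+^2+2a_+h+h^2$, the expected increase of $\Xi$ is at most $O_\gamma(\alpha_g\sum_{v\notin g}d_v^2)$.

As $g$ is offered, $N_g\cap E_j$ has weight at most $Bs_j^2$. Apply Lemma 7 to each class, using (10) and taking $\delta\le1/4$. The triangle inequality in $\ell^2$ gives
$$\Big(\sum_{v\notin g}d_v^2\Big)^{1/2}=O\Big(\delta^{1/4}\sum_jBs_j^2\exp(-\gamma s_j/8)\Big)=O_\gamma\Big(\delta^{1/4}\sum_j\frac1{s_j}\Big)=O_\gamma(\delta^{1/4}).$$
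So an offer decreases $\mathcal P$ by at most $O_\gamma(\sqrt\delta\,\alpha_g)$ in expectation.

At the end, $\mathcal P\le\sum_g\alpha_g$. Together with (11), this yields
$$\big(1+O_\gamma(\sqrt\delta)\big)\,\mathbb E\sum_{g\text{ offered}}\alpha_g\ge(1-\gamma/2)|x|.$$
The expectation on the left is the expected number of accepted edges. Taking $\delta$ small completes the proof. ∎

**Proposition 9.** For $0<\varepsilon\le1/10$ and $K\ge1$ there is $\delta_*(\varepsilon,K)>0$ such that the following holds for all $r$. Let $M$ be a matching in an $r$-segment hypergraph $H$. Let $G\subseteq H\setminus M$ consist of edges with at most $K$ points in $V(M)$. Suppose $G$ has a plan of value $A$ with $\lambda\le\delta_*/r$, with $\sigma=0$, and with capacities $\varepsilon$ on $V(M)$ and $1$ elsewhere. Then
$$\nu(H)\ge(1-\varepsilon)^3(|M|+A).$$

**Proof.** Change $\sigma$ to $\varepsilon^2$. Then
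$$\ell((1-\varepsilon)y)\le\big(-\log(1-y)-\varepsilon y\big)+\varepsilon y=-\log(1-y).$$
So multiplying all $x_e$ and $y_{ev}$ by $1-\varepsilon$ gives a plan for the new $\sigma$. Let $(x,y)$ now be the optimal plan from Lemma 4 for this $\sigma$, so that $|x|\ge(1-\varepsilon)A$. Discard the edges of $G$ with $x_e=0$.

Put $E_0=M$, and for $j\ge1$ put
$$E_j=\{e\in G:(1+\varepsilon)^{j-1}\le T_e<(1+\varepsilon)^j\},\qquad s_j=(1+\varepsilon)^{(j-1)/2}.$$
Then $\sum_j1/s_j=O(1/\varepsilon)$. Give weight $1-\varepsilon$ to each edge of $M$, and weight $(1-\varepsilon)x_e$ to each $e\in G$. Define $Y_{vj}$ from these weights. Since $x(v)\le c_v$, we have $Y_{vj}\le1-\varepsilon^2$.

Let $v\in e\in E_j$ with $j\ge1$. If $v\in f\in E_1\cup\dots\cup E_j$, then $T_f\le(1+\varepsilon)T_e$. As $\ell'$ is increasing, Lemma 4(a) gives $y_{fv}\le(1+\varepsilon)y_{ev}$. By (3), the sum of $x_f$ over such $f$ is at most $(1+\varepsilon)c_vy_{ev}$. Hence
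$$1-Y_{vj}\ge c_v(1-y_{ev}). \tag{12}$$
In particular,
$$\sum_{v\in e}Y_{vj}\le K+\sum_{v\in e}y_{ev}\le K+T_e\le(K+2)s_j^2.$$

Write $b_v=y_{ev}/(1-y_{ev})$ and $b=\sum_{v\in e}b_v$. Then
$$s_j^2\le T_e=1+\sum_{v\in e}\big(b_v+\sigma b_v(1+b_v)\big)\le(1+b)^2.$$
So $b\ge s_j-1$. By (3) and (12),
$$x_e\le\lambda\exp(-\sigma b)\prod_{v\in e}(1-y_{ev})\le\frac{3\varepsilon^{-K}\delta_*}r\exp(-\varepsilon^2s_j)\prod_{v\in e}(1-Y_{vj}).$$
Choose $\gamma\le\varepsilon^2$ small in terms of $\varepsilon$ and $K$, and then choose $\delta_*$ small. Lemma 8 gives $\nu(H)\ge(1-\gamma)(1-\varepsilon)(|M|+|x|)$, which suffices. ∎

## 7. Proof of Theorem 1

Let $\varepsilon=1/m$ for an integer $m\ge10$, and put $\kappa=\frac12+3\varepsilon$. It suffices to prove $\tau\le(\frac12+O(\varepsilon))r\nu$ for large $r$.

**Constants.** Take $C=C(\varepsilon)$ from Proposition 6, and put $k=4m$. For $\delta>0$ define
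$$D=\Big\lceil\frac{2C}{\varepsilon\delta}\Big\rceil,\qquad a=\frac{\varepsilon^3}{64D},\qquad K=\frac{8D}{\varepsilon^2}\Big(\frac2a\Big)^k,\qquad \varphi(\delta)=\min\{\delta,\;2^{-K}\delta_*(\varepsilon,K)\}.$$
Put $\delta_0=1$ and $\delta_{i+1}=\varphi(\delta_i)$ for $i<m$. These finitely many numbers depend only on $\varepsilon$. Let $r$ be large in terms of all of them.

Let $H$ be a nonempty $r$-segment hypergraph, and write $\nu=\nu(H)$. Define
$$\Psi(\delta)=\min_S\big(|S|+\kappa r\,\Phi_{\delta/r}(H-S)\big),$$
where $S$ ranges over vertex sets. Taking $S$ to be a cover shows that $0\le\Psi\le r\nu$. So for some $i<m$, the numbers $\delta=\delta_i$ and $\delta'=\varphi(\delta)$ satisfy
$$\Psi(\delta)\le\Psi(\delta')+\varepsilon r\nu .$$
From now on $D$, $a$ and $K$ are the constants belonging to this $\delta$.

**Step 1: reduce to bounded degree.** Take $S$ attaining $\Psi(\delta)$, and note that $\Phi_{\delta/r}(H-S)\le2\nu$. Apply Proposition 6 to $H-S$. In total we obtain at most $\Psi(\delta)$ points that cover all but $2Cr\nu/\delta$ edges.

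While some point lies in more than $D$ uncovered edges, add it to the cover. This happens at most $\varepsilon r\nu$ times. The remaining hypergraph $H_0$ has maximum degree at most $D$, and
$$\tau(H)\le\Psi(\delta')+\tau(H_0)+2\varepsilon r\nu. \tag{13}$$

**Step 2: find many matchings in $H_0$.** Let $N=\lfloor\varepsilon r\rfloor$. For $i=1,\dots,N$, let $M_i$ be a maximum matching among the edges of $H_0$ not in $M_1\cup\dots\cup M_{i-1}$. At most $\varepsilon r\nu$ edges are ever removed. So Lemma 3 gives
$$\tau(H_0)\le\kappa r|M_i|+\varepsilon r\nu\qquad\text{for every }i. \tag{14}$$
Each vertex lies in at most $D$ of the sets $V(M_i)$.

**Step 3: find a plan that is light on one matching.** We construct index sets $I_1\supseteq\dots\supseteq I_{k+1}$, vertex sets $S_1\subseteq\dots\subseteq S_{k+1}$, and plans with weight vectors $x^1,\dots,x^k$. Start with $I_1=\{1,\dots,N\}$ and $S_1=\emptyset$.

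In round $h$, take an optimal standard plan for $H-S_h$ with $\lambda=\delta'/r$. If its value exceeds $2\nu$, scale its edge weights down to total $2\nu$. Call the resulting weights $x^h$, extended by zero to $H$. In either case,
$$\kappa r|x^h|\ge\Psi(\delta')-|S_h|. \tag{15}$$

Put $\beta_i^h=\sum_{v\in V(M_i)}x^h(v)$. Then $\sum_i\beta_i^h\le2Dr\nu$. So at least half of the indices $i\in I_h$ have $\beta_i^h\le4Dr\nu/|I_h|$. Let $I_{h+1}$ consist of $\lfloor a|I_h|\rfloor$ of these indices.

Form $S_{h+1}$ by adding to $S_h$ every vertex $v\in\bigcup_{i\in I_{h+1}}V(M_i)$ with $x^h(v)>\varepsilon/4$. The number of vertices added is at most
$$\frac4\varepsilon\sum_{i\in I_{h+1}}\beta^h_i\le\frac{16aDr\nu}\varepsilon=\frac{\varepsilon r\nu}k .$$
Thus $|S_h|\le\varepsilon r\nu$ throughout.

For large $r$ we have $|I_h|\ge(a/2)^k\varepsilon r/2\ge1$ for all $h\le k+1$. Choose $i\in I_{k+1}$ and put $M=M_i$. By the choice of $K$, we have $\beta_i^h\le\varepsilon K\nu$ for all $h\le k$.

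By Lemma 5, the average $\bar x=\frac1k\sum_hx^h$ is the weight vector of a standard plan $(\bar x,y)$ with $\lambda=\delta'/r$. By (15),
$$\Psi(\delta')\le\kappa r|\bar x|+\varepsilon r\nu. \tag{16}$$
A vertex $v\in V(M)$ has $x^h(v)>\varepsilon/4$ in at most one round, because it is then deleted. Since always $x^h(v)\le1$, we obtain
$$\bar x(v)\le\frac\varepsilon4+\frac1k=\frac\varepsilon2\quad(v\in V(M)),\qquad\sum_e\bar x_e\,|e\cap V(M)|\le\varepsilon K\nu. \tag{17}$$

**Step 4: combine the matching and the plan.** Discard from the plan all edges with more than $K$ points in $V(M)$. These include the edges of $M$, since $r>K$. By (17), the value drops by at most $\varepsilon\nu$.

For $v\in V(M)$, replace each $y_{ev}$ by $\max(y_{ev},\frac12)$. At such a vertex we now have $\sum_{e\ni v}\bar x_e/y_{ev}\le2\bar x(v)\le\varepsilon$. Each product $\prod_{v\in e}(1-y_{ev})$ has decreased by a factor of at most $2^K$. So we have a plan with $\sigma=0$, with capacities $\varepsilon$ on $V(M)$, and with $\lambda=2^K\delta'/r\le\delta_*(\varepsilon,K)/r$. Proposition 9 gives
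$$\nu\ge(1-\varepsilon)^3\big(|M|+|\bar x|-\varepsilon\nu\big).$$

Combining this with (13), (14) and (16),
$$\tau(H)\le\kappa r\big(|M|+|\bar x|\big)+4\varepsilon r\nu\le\Big(\frac{\kappa}{(1-\varepsilon)^3}+5\varepsilon\Big)r\nu=\big(\tfrac12+O(\varepsilon)\big)r\nu .$$
This proves Theorem 1. ∎
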